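\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fs}{\mathbb{F}_s}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The chromatic number of the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph has order $\sqrt{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

\begin{abstract}
We prove that the Erd\H{o}s-R\'{e}nyi orthogonal polarity graph satisfies $\sqrt{q} \leq \chi(ER_q) \leq 28\sqrt{q}$ for every prime power $q$. This settles a conjecture of Peng, Tait, and Timmons. When $q$ is an odd square, we sharpen their bound $2\sqrt{q} + O(\sqrt{q}/\log q)$ to $2\sqrt{q} + O(q^{1/4})$. When $q$ is a power of 4, we obtain the asymptotic formula $\chi(ER_q) = \sqrt{q} + O(q^{1/4})$. We also improve the lower bound on the independence number of $ER_p$ for large primes $p$.
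\end{abstract}

\section{Introduction}

Let $q$ be a prime power. The \emph{Erd\H{o}s-R\'{e}nyi orthogonal polarity graph} $ER_q$ has one vertex for each of the $q^2+q+1$ points of the projective plane $PG(2,q)$. In homogeneous coordinates, two different points $(x_0,x_1,x_2)$ and $(y_0,y_1,y_2)$ form an edge when
\[
x_0y_0 + x_1y_1 + x_2y_2 = 0 .
\]
The graph comes from the work of Brown \cite{b} and of Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers} on the Tur\'{a}n problem for the 4-cycle. By a theorem of F\"{u}redi \cite{fu}, it is extremal for that problem when $q > 13$.

\medskip

The independence number of $ER_q$ is known up to a constant factor. Eigenvalue methods give
\begin{equation}\label{eq:hoffman}
\alpha(ER_q) \leq q^{3/2} + q^{1/2} + 1
\end{equation}
(see \cite{mw}, and \cite{gn, hw} for refinements). Constructions of Mubayi and Williford \cite{mw} and of Mattheus, Pavese, and Storme \cite{mps} show that $\alpha(ER_q) \geq (c - o(1))q^{3/2}$, where
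\[
c = \left\{
\begin{array}{ll}
1/2 & \mbox{if $q$ is an odd square}, \\
120/(73\sqrt{73}) & \mbox{if $q$ is odd and not a square}, \\
1 & \mbox{if $q$ is an even square}, \\
1/\sqrt{2} & \mbox{if $q$ is even and not a square}.
\end{array}
\right.
\]

The bound (\ref{eq:hoffman}) forces $\chi(ER_q) \geq \sqrt{q}$. Peng, Tait, and Timmons \cite{ptt} showed that this is the right order of magnitude for odd squares $q$, by proving
\begin{equation}\label{eq:ptt}
\chi(ER_q) \leq 2\sqrt{q} + O(\sqrt{q}/\log q).
\end{equation}
Tait and Timmons \cite{tt} extended (\ref{eq:ptt}) to some other polarity graphs of square order. For odd $q$ that are not squares, the bounds in \cite{ptt} are at least $q^{2/3}$, and apart from cubes they assume that a certain binomial is irreducible. For a prime $p$, the bound recorded there is $O(p/\log p)$, which follows from a general theorem of Alon, Krivelevich, and Sudakov \cite{aks}.

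\begin{conjecture}[Peng, Tait, Timmons \cite{ptt}]\label{conj}
If $p$ is an odd prime and $r \geq 0$ is an integer, then $\chi(ER_{p^{2r+1}}) = O(p^{r+1/2})$.
\end{conjecture}

Our main theorem proves Conjecture \ref{conj} with an absolute constant, and it includes characteristic two.

\begin{theorem}\label{th:main}
For every prime power $q$,
\[
\sqrt{q} \leq \chi(ER_q) \leq 28\sqrt{q}.
\]
\end{theorem}

The colorings are explicit, and we have not optimized the constant 28. Applying the method in the subfield of order $\sqrt{q}$ gives a power saving in the error term of (\ref{eq:ptt}).

\begin{theorem}\label{th:odd square}
If $q$ is an odd square, then
\[
\chi(ER_q) \leq 2\sqrt{q} + 432\,q^{1/4} + 2.
\]
\end{theorem}

For even squares we can determine the leading constant.

\begin{theorem}\label{th:even}
Let $q$ be a power of 2. If $q$ is a square, then
\[
\sqrt{q} \leq \chi(ER_q) \leq \sqrt{q} + 6q^{1/4} + 1.
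\]
If $q$ is not a square, then $\chi(ER_q) \leq 2\sqrt{2q} + 5$.
\end{theorem}

We do not determine the leading constant for any other family of $q$. In particular, the coefficient 2 in (\ref{eq:ptt}) is not lowered.

For odd $q$, we reduce the problem to coloring a bounded number of Cayley graphs on $\fq$. Write $A + A = \{a + b : a, b \in A\}$, where $a = b$ is allowed.

\begin{definition}
Let $q$ be odd. A set $A \subseteq \fq$ is \emph{admissible} if $0 \notin A + A$. For admissible $A$, let $\Gamma_q(A)$ be the graph on $\fq$ in which $x$ and $y$ are adjacent when
\[
(x-y)^2 \in A + A.
\]
\end{definition}

We will see that a partition of $\fq^*$ into admissible sets $A_i$ yields a proper coloring of $ER_q$ with $2 + \sum_i \chi(\Gamma_q(A_i))$ colors. Our task is thus to find a good partition.

\begin{theorem}\label{th:partition}
If $q$ is a power of an odd prime, then $\fq^*$ has a partition into admissible sets $A_1, \dots, A_k$ (possibly empty) such that $k \leq 8$ and
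\[
\sum_{i=1}^{k} \chi(\Gamma_q(A_i)) \leq 27\sqrt{q}.
\]
\end{theorem}

Independent sets built from short intervals and from polynomials of low degree appear in \cite{mw}, and the colorings in \cite{ptt} use images of the polynomial sets under automorphisms. The difficulty, already met in \cite{ptt}, is to color the vertices that such images miss. We handle all of those vertices at once. In $\fp$ we use two partitions, one in which squared differences are small and nonnegative and one in which they are small and nonpositive. The second comes from writing $2p$ as a sum of three squares. In an extension of odd degree, the parity of the degree of a polynomial plays the role of the sign.

For even $q$, our color classes are built from the independent sets of \cite{mw, mps}, which are maximal arcs of Denniston \cite{d}. The new ingredient is to vary the underlying quadratic form so that a small number of such sets, and of their analogues for isotropic forms, cover the graph.

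Theorem \ref{th:partition} is proved in Section 2, Theorems \ref{th:main} and \ref{th:odd square} in Section 3, and Theorem \ref{th:even} in Section 4. Section 5 gives the new bound on $\alpha(ER_p)$ and an open problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:partition}}

In this section $q$ is a power of the odd prime $p$. For each odd prime power $s$, we fix a set $\fs^+$ containing exactly one element from each pair $\{a,-a\} \subseteq \fs^*$, and we put $\fs^- = -\fs^+$. The sets $\fs^+$ and $\fs^-$ are admissible and partition $\fs^*$.

\subsection{$q$ a prime}

\begin{lemma}\label{le:plus}
There is a partition of $\fp$ into at most $\sqrt{2p} + 1$ parts such that, for $x$ and $y$ in the same part, $(x-y)^2$ is congruent modulo $p$ to an integer in $[0,p/2)$.
\end{lemma}
\begin{proof}
Cut $\{0,1,\dots,p-1\}$ into intervals of $\lfloor \sqrt{p/2} \rfloor + 1$ consecutive integers, the last one possibly shorter. There are at most $\sqrt{2p}+1$ intervals. Within each one, $(x-y)^2 \leq p/2$, and equality is impossible because $p$ is odd.
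\end{proof}

The next lemma reverses the sign. If $-1$ is a square in $\fp$, it is enough to multiply the intervals by $\sqrt{-1}$. The proof below works for every odd prime. It uses the three-square theorem: a positive integer is a sum of three squares unless it has the form $4^i(8j+7)$ (see \cite[Appendix to Chapter IV]{serre}).

\begin{lemma}\label{le:minus}
There is a partition of $\fp$ into at most $6\sqrt{2p} + 3$ parts such that, for $x$ and $y$ in the same part, $-(x-y)^2$ is congruent modulo $p$ to an integer in $[0,p/2)$.
\end{lemma}
\begin{proof}
Since $2p \equiv 2 \pmod 4$, there is a vector $u \in \Z^3$ with $|u|^2 = 2p$. As $2p$ is squarefree, $u$ is primitive. Using the cross product, define a linear map from $\mathbb{R}^3$ to the plane $u^{\perp}$ by
\[
\rho(v) = \frac{u \times v}{\sqrt{p}}.
\]
For $v \in \Z^3$, Lagrange's identity shows that $p|\rho(v)|^2$ is an integer with
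\begin{equation}\label{eq:lagrange}
p\,|\rho(v)|^2 = 2p|v|^2 - (u \cdot v)^2 \equiv -(u \cdot v)^2 \pmod p .
\end{equation}
Let $L = \{ v \in \Z^3 : u \cdot v \equiv 0 \pmod p \}$ and $\Lambda = \rho(L)$.

\medskip

\noindent
\textbf{Claim 1}: The set $\Lambda$ is a lattice of covolume $\sqrt{2p}$ in $u^{\perp}$, and its nonzero vectors have length at least 1.

\smallskip

The primitive vector $u$ belongs to a basis of $\Z^3$, so the orthogonal projection of $\Z^3$ onto $u^{\perp}$ is a lattice of covolume $1/|u|$. The map $\rho$ is this projection followed by a quarter turn and a dilation by $|u|/\sqrt{p}$. Hence $\rho(\Z^3)$ has covolume $|u|/p$. The subgroup $L$ has index $p$ in $\Z^3$ and contains $\Z u$, which is the kernel of $\rho$ on $\Z^3$. Therefore $\Lambda$ has index $p$ in $\rho(\Z^3)$, and its covolume is $|u| = \sqrt{2p}$. If $v \in L$, then $|\rho(v)|^2$ is an integer by (\ref{eq:lagrange}). This proves Claim 1.

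\medskip

\noindent
\textbf{Claim 2}: There is a set $R \subseteq u^{\perp}$ with $R + \Lambda = u^{\perp}$ that can be partitioned into at most $6\sqrt{2p}+3$ cells, each of diameter less than $1/\sqrt{2}$.

\smallskip

Let $b$ be a shortest nonzero vector of $\Lambda$, and put $\lambda = |b|$ and $h = \sqrt{2p}/\lambda$. Claim 1 gives $\lambda \geq 1$. Minkowski's convex body theorem gives $\pi\lambda^2 \leq 4\sqrt{2p}$, so $h^2 \geq \pi\sqrt{2p}/4 > 1$. Extend $b$ to a basis $b, b'$ of $\Lambda$. The distance from $b'$ to the line $\mathbb{R}b$ is $h$. Let $R$ be a rectangle with base $b$ and height $h$. Any point of the plane can be moved into $R$ by adding an integer multiple of $b'$ and then an integer multiple of $b$.

Cut the base into $\lfloor 2\lambda \rfloor + 1$ equal pieces and the height into $\lfloor 2h \rfloor + 1$ equal pieces. The resulting cells have sides shorter than $1/2$. Since $(\lambda - 1)(h - 1) \geq 0$, their number is at most
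\[
(2\lambda+1)(2h+1) = 4\lambda h + 2(\lambda + h) + 1 \leq 6\lambda h + 3 = 6\sqrt{2p} + 3.
\]
This proves Claim 2.

\medskip

For each $x \in \fp$, choose $v_x \in \Z^3$ with $u \cdot v_x \equiv x \pmod p$. After adding an element of $L$, we may assume that $\rho(v_x) \in R$. Partition $\fp$ according to the cell that contains $\rho(v_x)$. If $x$ and $y$ are in the same part, then the integer $p|\rho(v_x - v_y)|^2$ lies in $[0,p/2)$. By (\ref{eq:lagrange}), it is congruent to $-(x-y)^2$.
\end{proof}

\begin{lemma}\label{le:prime}
There is a partition of $\fp^*$ into admissible sets $A_1, A_2, A_3, A_4$ with
\[
\sum_{i=1}^4 \chi(\Gamma_p(A_i)) \leq 14\sqrt{2p} + 8.
\]
\end{lemma}
\begin{proof}
Identify $\fp$ with $\{0,1,\dots,p-1\}$, and let $A_i$ consist of the integers strictly between $(i-1)p/4$ and $ip/4$. These four sets partition $\fp^*$. Modulo $p$,
\[
A_i + A_i \subseteq (0,p/2) ~\mbox{ for $i = 1,3$}, \qquad A_i + A_i \subseteq (p/2,p) ~\mbox{ for $i = 2,4$}.
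\]
In particular, each $A_i$ is admissible. Within a part of Lemma \ref{le:plus}, squared differences lie in $[0,p/2)$, so these parts are independent in $\Gamma_p(A_2)$ and $\Gamma_p(A_4)$. Within a part of Lemma \ref{le:minus}, squared differences lie in $\{0\} \cup (p/2,p)$, so these parts are independent in $\Gamma_p(A_1)$ and $\Gamma_p(A_3)$. The sum is therefore at most $2(\sqrt{2p}+1) + 2(6\sqrt{2p}+3)$.
\end{proof}

Since $14\sqrt{2} + 8/\sqrt{3} < 27$, Theorem \ref{th:partition} holds when $q = p$.

\subsection{$q$ not a square}

\begin{lemma}\label{le:lift}
Let $q = p^{2r+1}$ with $r \geq 1$, and let $A_1, \dots, A_k$ be admissible sets that partition $\fp^*$. Then $\fq^*$ has a partition into $k+4$ admissible sets $A$ for which the numbers $\chi(\Gamma_q(A))$ sum to at most
\[
p^r \left( 4 + \sum_{i=1}^k \chi(\Gamma_p(A_i)) \right).
\]
\end{lemma}
\begin{proof}
Choose $\kappa$ with $\fq = \fp(\kappa)$, and let $\theta = \kappa^2$. The degree of $\fq$ over $\fp(\theta)$ is at most 2 and divides $2r+1$, so $\fq = \fp(\theta)$. Thus each $a \in \fq$ has a unique expression
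\[
a = a_0 + a_1\theta + \dots + a_{2r}\theta^{2r}, \qquad a_j \in \fp.
\]
For $a \neq 0$, the \emph{degree} and the \emph{leading coefficient} $\ell(a)$ refer to this polynomial in $\theta$. We partition $\fq^*$ into the sets
\begin{align*}
O^{\pm} &= \{ a \neq 0 : \deg a \mbox{ is odd and } \ell(a) \in \fp^{\pm} \}, \\
E^{\pm} &= \{ a \neq 0 : \deg a \mbox{ is even},\ \deg a \leq 2r-2, \mbox{ and } \ell(a) \in \fp^{\pm} \}, \\
T_i &= \{ a : a_{2r} \in A_i \} \qquad (1 \leq i \leq k).
\end{align*}
If $a$ and $b$ belong to the same one of these sets, then their leading terms cannot cancel. Hence
\begin{equation}\label{eq:degree}
a + b \neq 0 \quad \mbox{and} \quad \deg(a+b) = \max\{\deg a, \deg b\}.
\end{equation}
In particular, all of the sets are admissible.

Let $P$ be the $\fp$-span of $1, \theta, \dots, \theta^r$, an additive subgroup of index $p^r$. Squaring an element $d \in P$ produces no power of $\theta$ above $\theta^{2r}$. Therefore $d^2$ is zero or has even degree, and its coefficient of $\theta^{2r}$ is $d_r^2$.

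\medskip

\noindent
\textbf{Claim 1}: $\chi(\Gamma_q(O^{\pm})) \leq p^r$.

\smallskip

By (\ref{eq:degree}), every element of $O^{\pm} + O^{\pm}$ is nonzero and has odd degree, so it is not the square of an element of $P$. Thus the cosets of $P$ are independent sets.

\medskip

\noindent
\textbf{Claim 2}: $\chi(\Gamma_q(E^{\pm})) \leq p^r$.

\smallskip

We use the cosets of $\kappa^{-1}P$. Suppose $x - y = \kappa^{-1}d$ with $d \in P$, and $(x-y)^2 = c \in E^{\pm} + E^{\pm}$. Then $d^2 = \theta c$. By (\ref{eq:degree}), $c$ is nonzero and has even degree at most $2r-2$. So $\theta c$ is nonzero and has odd degree, a contradiction.

\medskip

\noindent
\textbf{Claim 3}: $\chi(\Gamma_q(T_i)) \leq p^r \chi(\Gamma_p(A_i))$.

\smallskip

Let $c_i$ be an optimal proper coloring of $\Gamma_p(A_i)$. Give $x \in \fq$ the color $(x + P,\, c_i(x_r))$. Suppose $x$ and $y$ are adjacent in $\Gamma_q(T_i)$ and $x - y \in P$. Comparing coefficients of $\theta^{2r}$ gives $(x_r - y_r)^2 \in A_i + A_i$, so $c_i(x_r) \neq c_i(y_r)$. The coloring is therefore proper.

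\medskip

Adding the bounds from the three claims proves the lemma.
\end{proof}

For $q = p^{2r+1}$ with $r \geq 1$, Lemmas \ref{le:prime} and \ref{le:lift} give a partition into eight admissible sets with sum at most
\[
p^r \left( 14\sqrt{2p} + 12 \right) \leq \left( 14\sqrt{2} + \frac{12}{\sqrt{3}} \right) \sqrt{q} < 27\sqrt{q}.
\]

\subsection{$q$ a square}\label{sec:square}

Let $q = s^2$. Fix a nonsquare $\nu \in \fs$ and an element $\iota \in \fq$ with $\iota^2 = \nu$. Define
\[
B^{\pm} = \{ a_0 + a_1\iota : a_0 \in \fs,\ a_1 \in \fs^{\pm} \}.
\]
The four admissible sets $B^+$, $B^-$, $\fs^+$, $\fs^-$ partition $\fq^*$. Since $B^{\pm} + B^{\pm}$ is disjoint from $\fs$, the cosets of $\fs$ are independent in $\Gamma_q(B^{\pm})$. Hence
\begin{equation}\label{eq:B}
\chi(\Gamma_q(B^{\pm})) \leq s.
\end{equation}
In our coordinates, this is the coloring that supplies the main term of (\ref{eq:ptt}) in \cite{ptt}.

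Next, $(1+\iota)^2 = 1 + \nu + 2\iota$ is not in $\fs$, so no element of $(1+\iota)\fs$ has its square in $\fs^*$. The cosets of $(1+\iota)\fs$ are therefore independent in $\Gamma_q(\fs^{\pm})$. The four chromatic numbers sum to at most $4s = 4\sqrt{q}$, which completes the proof of Theorem \ref{th:partition}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorems \ref{th:main} and \ref{th:odd square}}

For odd $q$, a change of coordinates turns the adjacency rule of $ER_q$ into
\[
x_0y_2 + x_2y_0 = x_1y_1
\]
(see \cite[Proposition 3]{mw}). We use this form in the next lemma.

\begin{lemma}\label{le:reduction}
Let $q$ be odd. If the admissible sets $A_1, \dots, A_k$ partition $\fq^*$, then
\[
\chi(ER_q) \leq 2 + \sum_{i=1}^k \chi(\Gamma_q(A_i)).
\]
\end{lemma}
\begin{proof}
For $x, a \in \fq$, let $[x,a]$ denote the point $\left(1, x, (x^2 - a)/2\right)$. Every point with nonzero first coordinate has exactly one such name. Distinct points $[x,a]$ and $[y,b]$ are adjacent when $(x^2 - a) + (y^2 - b) = 2xy$, that is, when
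\begin{equation}\label{eq:adj}
(x-y)^2 = a + b.
\end{equation}
Properly color the graphs $\Gamma_q(A_i)$ using disjoint sets of colors. For $a \in A_i$, give $[x,a]$ the color that $x$ has in $\Gamma_q(A_i)$. By (\ref{eq:adj}), this properly colors all points $[x,a]$ with $a \neq 0$.

The points $[x,0]$ are pairwise nonadjacent by (\ref{eq:adj}), and none of them is adjacent to $(0,0,1)$. Together with $(0,0,1)$, they receive one new color. The remaining points have the form $(0,1,t)$. They are pairwise nonadjacent and receive a second new color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If an integer $m \geq 1$ is less than $\sqrt{q}$, then $m \leq \sqrt{q-1}$. By (\ref{eq:hoffman}), the union of $m$ independent sets then has size at most
\[
(q+1)\sqrt{q(q-1)} + \sqrt{q-1} \leq (q+1)\left(q - \frac12\right) + \frac{q}{2} < q^2 + q + 1.
\]
Hence $\chi(ER_q) \geq \sqrt{q}$.

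For odd $q \geq 5$, Theorem \ref{th:partition} and Lemma \ref{le:reduction} give $\chi(ER_q) \leq 27\sqrt{q} + 2 \leq 28\sqrt{q}$. The graph $ER_3$ has only 13 vertices. For even $q$, the upper bounds of Theorem \ref{th:even}, which are proved independently in Section 4, are at most $8\sqrt{q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odd square}]
Let $q = s^2$, and let $\nu$, $\iota$, and $B^{\pm}$ be as in Section \ref{sec:square}. Apply Theorem \ref{th:partition} to $\fs$ to obtain a partition $A_1, \dots, A_k$ of $\fs^*$, and write $m_i = \chi(\Gamma_s(A_i))$. The sets
\[
A_{ij} = A_i \cap \nu A_j \qquad (1 \leq i,j \leq k)
\]
are admissible and also partition $\fs^*$.

\medskip

\noindent
\textbf{Claim}: $\chi(\Gamma_q(A_{ij})) \leq \max\{m_i, m_j\}$.

\smallskip

We use the standard coloring of a Cartesian product of graphs \cite{sab}. Let $m = \max\{m_i,m_j\}$, and let $c$ and $c'$ be proper colorings of $\Gamma_s(A_i)$ and $\Gamma_s(A_j)$ with values in $\Z/m\Z$. Give $x = x_0 + x_1\iota$ the color $c(x_0) + c'(x_1)$.

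Suppose $x$ and $y$ are adjacent in $\Gamma_q(A_{ij})$, and write $x - y = d_0 + d_1\iota$. Then
\[
d_0^2 + \nu d_1^2 + 2d_0d_1\iota \in A_{ij} + A_{ij} \subseteq \fs^*,
\]
so exactly one of $d_0$ and $d_1$ is zero. If $d_1 = 0$, then $d_0^2 \in A_i + A_i$, so $c(x_0) \neq c(y_0)$ while $c'(x_1) = c'(y_1)$. If $d_0 = 0$, then $d_1^2 \in A_j + A_j$, so $c'(x_1) \neq c'(y_1)$ while $c(x_0) = c(y_0)$. In both cases $x$ and $y$ have different colors, which proves the claim.

\medskip

Now apply Lemma \ref{le:reduction} to the partition of $\fq^*$ formed by $B^+$, $B^-$, and the sets $A_{ij}$. By (\ref{eq:B}) and the claim,
\[
\chi(ER_q) \leq 2 + 2s + \sum_{i,j} (m_i + m_j) = 2 + 2s + 2k\sum_{i} m_i \leq 2 + 2s + 432\sqrt{s},
\]
since $k \leq 8$ and $\sum_i m_i \leq 27\sqrt{s}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:even}}

In this section $q$ is a power of 2 and $\Tr : \fq \to \mathbb{F}_2$ is the absolute trace. With respect to the basis $(1,1,1)$, $(1,1,0)$, $(1,0,1)$, the dot product becomes $x_0y_0 + x_1y_2 + x_2y_1$. In these coordinates, the points with $x_0 = 0$ are pairwise nonadjacent. The other points induce the graph $S_q$ with vertex set $\fq^2$ in which $x = (x_1,x_2)$ and $y = (y_1,y_2)$ are adjacent when
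\[
x_1y_2 + x_2y_1 = 1.
\]
Therefore
\begin{equation}\label{eq:S}
\chi(ER_q) \leq \chi(S_q) + 1.
\end{equation}

For $\beta, \gamma \in \fq$, define the quadratic form
\[
N_{\beta,\gamma}(x) = \beta x_1^2 + x_1x_2 + \gamma x_2^2.
\]
The next lemma is a case of the invariance of the Arf invariant under a change of basis. For anisotropic forms, it is the trace criterion used in \cite{mps}.

\begin{lemma}\label{le:arf}
If $x$ and $y$ are adjacent in $S_q$, then
\[
\Tr\big( N_{\beta,\gamma}(x)\, N_{\beta,\gamma}(y) \big) = \Tr(\beta\gamma).
\]
\end{lemma}
\begin{proof}
Put $D = x_1y_2 + x_2y_1$ and $z = \beta x_1y_1 + x_1y_2 + \gamma x_2y_2$. Expanding both sides in characteristic two verifies the identity
\[
N_{\beta,\gamma}(x)\, N_{\beta,\gamma}(y) = z^2 + zD + \beta\gamma D^2.
\]
Here $D = 1$, and $\Tr(z^2 + z) = 0$.
\end{proof}

\subsection{$q$ not a square}

\begin{lemma}\label{le:even nonsquare}
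If $q = 2^{2r+1}$ with $r \geq 0$, then $\chi(S_q) \leq 2\sqrt{2q} + 4$.
\end{lemma}
\begin{proof}
Let $H$ be the kernel of $\Tr$. It has dimension $2r$ over $\mathbb{F}_2$, and it is the orthogonal complement of 1 for the nondegenerate form $\Tr(ww')$. As $\Tr(1) = 1$, this form remains nondegenerate on $H$. It is alternating on $H$ because $\Tr(w^2) = \Tr(w)$.

It follows that $H$ is the union of a family $\mathcal{W}$ of at most $2^r + 1$ subspaces on each of which the form vanishes. This is trivial for $r = 0$. For $r \geq 1$, all nondegenerate alternating forms in dimension $2r$ are equivalent. So we may identify $H$ with $\mathbb{F}_{2^r}^2$, equipped with the absolute trace of the determinant, and take the one-dimensional subspaces over $\mathbb{F}_{2^r}$.

For $\beta, \gamma \in \mathbb{F}_2$ and $W \in \mathcal{W}$, let
\[
I(\beta,\gamma,W) = \{ x \in \fq^2 : N_{\beta,\gamma}(x) + \beta\gamma + 1 \in W \}.
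\]

\noindent
\textbf{Claim 1}: Each set $I(\beta,\gamma,W)$ is independent.

\smallskip

Let $\epsilon = \beta\gamma + 1 \in \mathbb{F}_2$. If $x$ and $y$ are in this set, then $N_{\beta,\gamma}(x) = w + \epsilon$ and $N_{\beta,\gamma}(y) = w' + \epsilon$ for some $w, w' \in W$. The product of these values has trace
\[
\Tr(ww') + \epsilon\Tr(w + w') + \epsilon = \epsilon \neq \Tr(\beta\gamma).
\]
By Lemma \ref{le:arf}, $x$ and $y$ are not adjacent.

\medskip

\noindent
\textbf{Claim 2}: The sets $I(\beta,\gamma,W)$ cover $\fq^2$.

\smallskip

For every $x \in \fq^2$,
\[
\sum_{\beta,\gamma \in \mathbb{F}_2} \big( N_{\beta,\gamma}(x) + \beta\gamma + 1 \big) = 1.
\]
If all four summands had trace 1, then their sum would have trace 0. Since $\Tr(1) = 1$, some summand lies in $H$, and hence in some $W \in \mathcal{W}$.

\medskip

We have covered $S_q$ with at most $4(2^r+1) = 2\sqrt{2q} + 4$ independent sets.
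\end{proof}

\subsection{$q$ a square}

\begin{lemma}\label{le:even square}
If $q = s^2$, then $\chi(S_q) \leq s + \chi(S_s)$.
\end{lemma}
\begin{proof}
Since $\fq$ has degree two over $\fs$, the map $\Tr$ vanishes on $\fs$. Fix $\delta \in \fq$ with $\Tr(\delta) = 1$, and note that $\delta \notin \fs$. For $t \in \fs$, let
\[
I_t = \{ x \in \fq^2 : N_{1,\delta+t}(x) \in \fs \}.
\]
If $x, y \in I_t$, then $N_{1,\delta+t}(x)N_{1,\delta+t}(y)$ lies in $\fs$ and has trace 0, whereas $\Tr(\delta + t) = 1$. By Lemma \ref{le:arf}, $I_t$ is independent.

Suppose $x_2 \notin \fs$. Then $x_2^2 \notin \fs$, so $1$ and $x_2^2$ form a basis of $\fq$ over $\fs$. Write $N_{1,\delta}(x) = c + tx_2^2$ with $c, t \in \fs$. Then $N_{1,\delta+t}(x) = c$, so $x \in I_t$. Thus $s$ colors suffice for all vertices with $x_2 \notin \fs$.

Every other vertex has the form $(u + v\delta, x_2)$ with $u, v, x_2 \in \fs$. If this vertex is adjacent to $(u' + v'\delta, y_2)$, where $u', v', y_2 \in \fs$, then
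\[
(uy_2 + x_2u') + (vy_2 + x_2v')\delta = 1.
\]
This forces $uy_2 + x_2u' = 1$. Hence $(u + v\delta, x_2) \mapsto (u,x_2)$ is a homomorphism to $S_s$, and $\chi(S_s)$ further colors suffice.
\end{proof}

We now show by induction that $\chi(S_q) \leq 6\sqrt{q}$ for every power $q \geq 2$ of 2. If $q$ is not a square, this follows from Lemma \ref{le:even nonsquare}. If $q = s^2$, then Lemma \ref{le:even square} and the inductive hypothesis give
\begin{equation}\label{eq:even}
\chi(S_q) \leq s + 6\sqrt{s},
\end{equation}
which is at most $6s$ because $s \geq 2$. The upper bounds in Theorem \ref{th:even} follow from (\ref{eq:S}), (\ref{eq:even}), and Lemma \ref{le:even nonsquare}. The lower bound was proved in Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding Remarks}

When $p \equiv 1 \pmod 4$, we may replace Lemma \ref{le:minus} by the intervals of Lemma \ref{le:plus} multiplied by $\sqrt{-1}$. The same proof then gives
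\[
\chi(ER_{p^{2r+1}}) \leq \left( 4\sqrt{2p} + 8 \right) p^r + 2 \qquad \mbox{for all $r \geq 0$}.
\]

As observed in \cite{ptt}, lowering the coefficient 2 for odd squares would require independent sets of size $(\frac12 + \epsilon)q^{3/2}$. For primes, independent sets of this size do exist. The following theorem raises the constant $120/(73\sqrt{73}) = 0.192\ldots$ of \cite{mw} to $0.510\ldots$ in the prime case.

\begin{theorem}\label{th:alpha}
As $p$ tends to infinity through the primes,
\[
\alpha(ER_p) \geq \left( \frac{(2 - \sqrt{2})\pi}{3\zeta(3)} - o(1) \right) p^{3/2}.
\]
\end{theorem}
\begin{proof}
We use the original definition of $ER_p$ by the dot product. Let
\[
\Omega = \{ v = (v_0,v_1,v_2) \in \mathbb{R}^3 : |v| < \sqrt{p} \mbox{ and } v_0 > |v|/\sqrt{2} \}.
\]
This is the dilate by $\sqrt{p}$ of a fixed convex set, and its volume is $\frac{2\pi}{3}(1 - 1/\sqrt{2})\,p^{3/2}$. By M\"{o}bius inversion, it contains $(1+o(1))\operatorname{vol}(\Omega)/\zeta(3)$ primitive integer vectors.

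Let $v$ and $w$ be two different primitive vectors in $\Omega$. They are not parallel, and the angle between them is acute. Hence
\[
0 < |v \times w| < p \quad \mbox{and} \quad 0 < v \cdot w < p.
\]
The first pair of inequalities shows that $v \times w \not\equiv 0 \pmod p$, so $v$ and $w$ represent different points of $PG(2,p)$. The second pair shows that these points are not adjacent.
\end{proof}

We have not been able to cover $ER_p$ efficiently with these larger sets. Our proofs also rely on the field structure, so they leave open the question from \cite{ptt} of whether $O(\sqrt{q})$ colors suffice for the orthogonal polarity graphs of all projective planes of order $q$. For $ER_q$ itself, what remains is the leading constant.

\begin{problem}
Theorem \ref{th:even} gives $\chi(ER_q) = (1+o(1))\sqrt{q}$ for powers of 4. Decide whether this holds for all prime powers. In particular, is there an $\epsilon > 0$ such that
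\[
\chi(ER_q) \leq (2 - \epsilon)\sqrt{q}
\]
for all sufficiently large odd squares $q$?
\end{problem}

\end{document}
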